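\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,slashed}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pas}{\phi_{\rm as}}

\begin{document}
\begin{frontmatter}

\title{Chiral-odd gravitational form factors of octet baryons at large momentum transfer in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chiral-odd partner of the energy-momentum tensor describes the momentum carried by transversely polarized quarks. A recent spectator diquark calculation found that its form factor $A_{T20}$ has opposite signs for the $u$ quark in the proton and in $\Xi^0$. We derive $A_{T20}$ at large momentum transfer $Q^2$ from perturbative QCD, for every quark flavor of every octet baryon. The order-$\alpha_s^2/Q^4$ hard kernel is obtained for all Mellin moments of the generalized transversity $H_T$ and for arbitrary skewness. For $A_{T20}$ it reduces to four convergent integrals of the baryon distribution amplitudes. We prove that the opposite signs hold for two explicit classes of amplitudes, one of which contains the current lattice results for the first moments. As $Q^2\to\infty$, the $u$ quark form factor of the proton becomes six times the neutron Dirac form factor, and the ratio of $\Xi^0$ to proton tends to $-(f^\Xi/f^N)^2/4$.
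\end{abstract}
\end{frontmatter}

\section{Introduction}

The energy-momentum tensor tells how the momentum and angular momentum of a hadron are shared among its constituents. Its chiral-odd partner $\bar q\sigma^{\tau\mu}\gamma_5\,i\overleftrightarrow D^\nu q$ resolves these quantities by the transverse polarization of the quark \cite{Burkardt,DH}. It has four gravitational form factors (GFFs), which are second Mellin moments of the chiral-odd generalized parton distributions (GPDs) \cite{Diehl}. For the nucleon they have been studied at low and moderate momentum transfer on the lattice \cite{Lattice} and in basis light-front quantization \cite{BLFQ}. Kaur and Dahiya \cite{KD} extended the study to $\Xi^0$ in a spectator diquark model. They found opposite signs of $A_{T20}$ for the $u$ quark in the proton and in $\Xi^0$, with forward values $0.445$ and $-0.106$. In that approach the $t$ dependence is set by a phenomenological vertex.

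At large $Q^2=-t$ the momentum is transferred by hard gluons, and the hadronic input reduces to distribution amplitudes (DAs) \cite{LB,CZ}. Hoodbhoy, Ji and Yuan \cite{HJY} applied this mechanism to the chiral-even GPD $H$, and Tong, Ma and Yuan \cite{TMY} to the chiral-even GFFs of the nucleon. Baryon Dirac form factors are now known at next-to-leading order \cite{NLO}. Diehl and Szymanowski \cite{DS} treated the chiral-odd form factors of the pion, where a twist-three DA is needed and end-point divergences occur. We know of no corresponding result for a baryon, even for the local tensor current.

In the present work we obtain that result for the whole octet and for all moments of $H_T$. The method is that of Refs.~\cite{LB,CZ,HJY}. The helicity-flip kernel, its flavor structure and the consequences drawn from them are new. Unlike the pion case, only leading-twist DAs enter and all integrals converge. We work at leading power and lowest order in $\alpha_s$, and assume collinear factorization as is done for the Dirac form factor. The results replace the model by QCD at large $Q^2$; they do not determine the forward values.

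\section{Formalism}

The valence flavors $(q_1,q_2,q_3)$ are $(u,u,d)$ for $p$, $(u,u,s)$ for $\Sigma^+$, $(s,s,u)$ for $\Xi^0$ and $(u,d,s)$ for $\Lambda$. The rest of the octet follows by isospin. Massless spinors are written $u_\uparrow(k)=|k\rangle$, $u_\downarrow(k)=|k]$, $\bar u_\uparrow(k)=[k|$ and $\bar u_\downarrow(k)=\langle k|$, with $\slashed k=|k\rangle[k|+|k]\langle k|$ and $\langle kl\rangle[lk]=2k\cdot l$. For flavors $a,b,c$ the leading-twist DA is defined, up to an overall phase, by
\begin{equation}
\langle0|\epsilon^{ijk}a^i_\uparrow(z_1)\,b^j_\uparrow(z_2)\,c^k_\downarrow(z_3)|B^\Uparrow(p)\rangle
=\frac14\,|p\rangle\otimes|p\rangle\otimes|p]\int[dx]\,e^{-i\sum_l x_l\,p\cdot z_l}\,\phi_{abc}(x_1,x_2,x_3).
\label{DA}
\end{equation}
The $z_l$ lie on a light ray, gauge links are implied, and $[dx]=dx_1dx_2dx_3\,\delta(1-x_1-x_2-x_3)$. By parity, reversing all helicities replaces $\phi_{abc}$ by $-\phi_{abc}$. In terms of the standard real amplitudes $V$, $A$, $T$ in the conventions of Ref.~\cite{RQCD},
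\begin{equation}
\phi_{q_1q_2q_3}=-2T,\qquad
\phi_{q_1q_3q_2}=\varphi\equiv[V-A](x_1,x_3,x_2),\qquad
\phi_{q_3q_1q_2}=\tilde\varphi\equiv\varphi(x_2,x_1,x_3).
\label{VAT}
\end{equation}
The integrals of $\varphi$ and $T$ are $f^B$ and $f_T^B$, with $f_T^N=f^N$. For $\Lambda$ they are $\sqrt{3/2}\,f^\Lambda$ and zero, and exchanging the labels $u$ and $d$ changes the sign of $\phi_{abc}$.

Let $\bar p=(p+p')/2$ and $\Delta=p'-p$, and let $n$ be the light-like vector that defines plus components. We set $n\cdot p=\xi_+=1+\xi$ and $n\cdot p'=\xi_-=1-\xi$, with $|\xi|<1$ fixed. For any polynomial $F$ the chiral-odd GPDs obey
\begin{multline}
\langle p'|\bar q\,\sigma^{+j}\gamma_5\,F(i\,n\!\cdot\!\overleftrightarrow D)\,q|p\rangle
=\int_{-1}^1\!dx\,F(x)\,\bar u(p')\Big[H_T\,\sigma^{+j}\gamma_5+\tilde H_T\frac{\epsilon^{+j\alpha\beta}\Delta_\alpha\bar p_\beta}{M^2}\\
+E_T\frac{\epsilon^{+j\alpha\beta}\Delta_\alpha\gamma_\beta}{2M}+\tilde E_T\frac{\epsilon^{+j\alpha\beta}\bar p_\alpha\gamma_\beta}{M}\Big]u(p),
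\label{GPD}
\end{multline}
where $\overleftrightarrow D=(\overrightarrow D-\overleftarrow D)/2$ and $iD=i\partial+\cA$, with the coupling included in $\cA$. The form factors of interest are $A_{T10}=\int dx\,H_T$, $A_{T20}=\int dx\,xH_T$ and $\bar B_{T20}=\int dx\,x\,(E_T+2\tilde H_T)$.

We use the combination $\Gamma=|n\rangle\langle n|$ of the two matrices $\sigma^{+j}\gamma_5$, which turns a quark $\uparrow$ into $\downarrow$. Up to phases, its four baryon helicity amplitudes are \cite{Diehl}
\begin{equation}
\sqrt{1-\xi^2}\Big[H_T+\tau\tilde H_T+\frac{\xi\tilde E_T-\xi^2E_T}{1-\xi^2}\Big],\qquad
\sqrt{1-\xi^2}\,\tau\tilde H_T,\qquad
\sqrt\tau\Big[\tilde H_T+\frac{1\mp\xi}{2}(E_T\pm\tilde E_T)\Big],
\label{hel}
\end{equation}
with $\tau=Q^2/4M^2-\xi^2/(1-\xi^2)$. The first is the transition $\Uparrow\to\Downarrow$. Hard gluons conserve the helicity of massless quarks, and the states in Eq.~\eqref{DA} carry no orbital helicity, so only this transition occurs at leading power. Hence $\tau\tilde H_T$, $\sqrt\tau E_T$ and $\sqrt\tau\tilde E_T$ vanish at order $Q^{-4}$. To this order the matrix element of $\Gamma$ equals $G\int dx\,FH_T$, where $G=\langle p'n\rangle\langle np\rangle$.

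The quarks enter the hard process with momenta $x_ip$ and leave with $y_ip'$. We write $\bar x=1-x$. The operator acts on line~1. Since the baryon has helicity $\pm1/2$ on both sides, the spectators have opposite helicities, and we take line~2 to be $\uparrow$ and line~3 to be $\downarrow$. On the color singlet, each exchange between two lines gives the number $-2/3$. The three-gluon vertex has a color factor proportional to the commutator of two such exchanges, and therefore drops out. The operator cannot sit on a closed massless quark loop, because the trace would contain an odd number of Dirac matrices. It remains to propagate quark~1 through the abelian field of the spectators.

A spectator current $j^\mu$ that emits momentum $\ell$ creates the field $\cA^\mu=-\frac23g^2j^\mu/\ell^2$. With $\ell_i=x_ip-y_ip'$ this gives
\begin{equation}
\cA_i=\frac{\kappa\,e_i}{2x_iy_i},\qquad \kappa=\frac{16\pi\alpha_s}{3Q^2},\qquad
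e_2^\mu=[p'|\gamma^\mu|p\rangle,\qquad e_3^\mu=\langle p'|\gamma^\mu|p].
\end{equation}
The Fierz identities $\slashed e_2=2(|p']\langle p|+|p\rangle[p'|)$ and $\slashed e_3=2(|p]\langle p'|+|p'\rangle[p|)$ imply $\slashed e_2|p\rangle=0$ and $\langle p'|\slashed e_3=0$. The incoming quark can thus absorb only gluon~3 first, and the outgoing quark only gluon~2 last. An absorption multiplies an incoming spinor by $-\slashed k\slashed\cA/k^2$ and an outgoing one by $-\slashed\cA\slashed k/k^2$, where $k$ is the momentum of the virtual quark. With $W=x_2x_3y_2y_3$, the nonvanishing spinors are
\begin{equation}
\begin{aligned}
\psi_3&=\frac{\kappa\,|p'\rangle}{\bar x_2x_3y_3}&&(k=\bar x_2p-y_3p'),&\qquad
\psi_{32}&=-\frac{\kappa^2|p\rangle}{\bar x_2\bar y_1W}&&(k=p-\bar y_1p'),\\
\bar\psi_2&=\frac{\kappa\,\langle p|}{\bar y_3x_2y_2}&&(k=\bar y_3p'-x_2p),&
\bar\psi_{23}&=-\frac{\kappa^2\langle p'|}{\bar x_1\bar y_3W}&&(k=p'-\bar x_1p).
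\end{aligned}
\label{psi}
\end{equation}
The subscripts list the absorbed gluons, starting from the external leg.

The spectators can also exchange a gluon with each other. Gluon~3 changes the incoming spinor of line~2 into $\kappa|p'\rangle/(\bar x_1x_3y_3)$, or its outgoing spinor into $\kappa[p|/(\bar y_1x_3y_3)$. The resulting current is $2\kappa\,(p'/\bar x_1+p/\bar y_1)/(x_3y_3)$. Adding the term with $2\leftrightarrow3$ and using $\ell^2=-\bar x_1\bar y_1Q^2$, we obtain the second-order field
\begin{equation}
\cA_{23}=\kappa^2S\,(\bar x_1p+\bar y_1p'),\qquad
S=\frac{1}{\bar x_1^2\bar y_1^2}\Big(\frac1{x_2y_2}+\frac1{x_3y_3}\Big).
\label{chain}
\end{equation}
Absorbing $\cA_{23}$ multiplies either $|p\rangle$ or $\langle p'|$ by $\kappa^2S$. All the source currents are conserved, so the result does not depend on the covariant gauge parameter.

Finally, gluons can be absorbed by the operator itself. Between the baryon states, $i\,n\cdot\overleftrightarrow D$ acts as $n\cdot(k+\cA)-\xi$. The values of $n\cdot k-\xi$ after absorbing no gluon, gluon~2, gluon~3, or both are
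\begin{equation}
X_0=1-\xi_+\bar x_1,\quad X_2=1-\xi_+x_3-\xi_-y_2,\quad X_3=1-\xi_+x_2-\xi_-y_3,\quad X_{23}=1-\xi_-\bar y_1.
\end{equation}
Expanding $F$ in powers of $\cA$ gives the vertices $F(X)$, $F[X,X']\,n\cdot\cA$ and $F[X,X',X'']\,(n\cdot\cA)(n\cdot\cA')$. Here $X,X',X''$ are the successive values, and the brackets are the divided differences
\begin{equation}
F[X,X']=\frac{F(X)-F(X')}{X-X'},\qquad F[X,X',X'']=\frac{F[X,X']-F[X',X'']}{X-X''}.
\end{equation}
From $n\cdot e_2=[p'n]\langle np\rangle$ and $n\cdot e_3=\langle p'n\rangle[np]$ we have
\begin{equation}
\langle p|\Gamma|p'\rangle=G,\quad (n\cdot e_2)\langle p'|\Gamma|p'\rangle=2\xi_-G,\quad
(n\cdot e_3)\langle p|\Gamma|p\rangle=2\xi_+G,\quad (n\cdot e_2)(n\cdot e_3)=4\xi_+\xi_-.
\end{equation}
The sum of all diagrams is therefore $\kappa^2G\,K_F$, with
\begin{align}
K_F={}&S\Big\{F(X_0)+F(X_{23})+(\xi_+\bar x_1+\xi_-\bar y_1)F[X_0,X_{23}]\Big\}
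+\frac1W\Big\{\frac{F(X_3)}{\bar x_2\bar y_3}-\frac{F(X_{23})}{\bar x_2\bar y_1}-\frac{F(X_0)}{\bar x_1\bar y_3}\Big\}\nonumber\\
&+\frac1W\Big\{\frac{\xi_-}{\bar x_2}F[X_3,X_{23}]+\frac{\xi_+}{\bar y_3}F[X_0,X_3]
+\xi_+\xi_-\big(F[X_0,X_2,X_{23}]+F[X_0,X_3,X_{23}]\big)\Big\}.
\label{kernel}
\end{align}
The first brace comes from $\cA_{23}$. The second comes from $\bar\psi_2\Gamma\psi_3$, $\langle p'|\Gamma\psi_{32}$ and $\bar\psi_{23}\Gamma|p\rangle$. In the third, the operator absorbs gluon~2, gluon~3, or both.

To form the baryon matrix element we sum over the spectator flavors. The symmetry factor $1/2$ for the two spectators cancels against their two helicity assignments. The color projection gives $\epsilon^{ijk}\epsilon^{ijk}/36=1/6$, Eq.~\eqref{DA} gives $1/16$, and the outgoing $\Downarrow$ state gives a minus sign. Since $\kappa^2/96=(4\pi\alpha_s)^2/(54Q^4)$, we arrive at
\begin{equation}
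\boxed{\int_{-1}^1dx\,F(x)\,H_T^q(x,\xi,-Q^2)=-\frac{(4\pi\alpha_s)^2}{54\,Q^4}\sum_{a,b}\int[dx][dy]\;\phi_{qba}(y_1,y_3,y_2)\,K_F\,\phi_{qab}(x_1,x_2,x_3)}
\label{master}
\end{equation}
with the operator and the DAs renormalized at $\mu=Q$. Divided differences of a polynomial are bounded, and $SW\le1/(\bar x_1\bar y_1)$. The integrals therefore converge whenever $\phi/(x_1x_2x_3)$ is bounded. Flavors absent from the valence state do not contribute at this order.

Three checks are available. First, $K_F$ is a polynomial in $\xi$ of degree at most $\deg F$. It is also invariant under $(x_1,x_2,x_3,\xi)\leftrightarrow(y_1,y_3,y_2,-\xi)$, so Eq.~\eqref{master} is even in $\xi$, as time reversal requires. Second, for $\Gamma=\slashed n$ the same steps reproduce the coefficients $K_{11},\dots,K_{14}$ and $K_{21}$ of Ref.~\cite{HJY}, including the gauge-link terms. Third, for the asymptotic DA $\pas=120x_1x_2x_3$ they give the known Dirac form factors \cite{CZ}
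\begin{equation}
F_1^p=0,\qquad Q^4F_1^n=\tfrac{100}{3}\,(4\pi\alpha_sf^N)^2,
\label{F1}
\end{equation}
which confirms the normalization.

\section{Results and Discussions}

For the two lowest moments the kernel separates in $x_i$ and $y_i$. Using $2(x_2y_2+x_3y_3)=\bar x_1\bar y_1-(x_3-x_2)(y_2-y_3)$ for $F=1$, and $X_3=\xi_+\bar x_2+\xi_-\bar y_3-1$ for $F=x$, we find
\begin{align}
WK_{F=1}&=\Big(\frac1{\bar x_1}-\frac1{\bar x_2}\Big)\Big(\frac1{\bar y_1}-\frac1{\bar y_3}\Big)-\frac{(x_3-x_2)(y_2-y_3)}{\bar x_1^2\bar y_1^2},\\
WK_{F=x}&=WK_{F=1}+\frac{3\xi_-}{\bar x_2}+\frac{3\xi_+}{\bar y_3}-\frac{2}{\bar x_2\bar y_3}.
\end{align}
The term linear in $\xi$ cancels in the flavor sum. Each DA thus enters through only four numbers,
\begin{equation}
(I,\,J,\,R,\,Z)=\int[dx]\,\frac{\phi}{x_2x_3}\Big(1,\ \frac1{\bar x_2},\ \frac1{\bar x_1}-\frac1{\bar x_2},\ \frac{x_3-x_2}{\bar x_1^2}\Big).
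\label{four}
\end{equation}
With primes referring to a second DA $\phi'$, define
\begin{equation}
\cK_1(\phi,\phi')=RR'-ZZ',\qquad
\cK_2(\phi,\phi')=RR'-ZZ'+J(3I'-J')+J'(3I-J).
\label{forms}
\end{equation}
Inserting Eq.~\eqref{VAT} into Eq.~\eqref{master} then gives, for $m=1,2$,
\begin{equation}
\boxed{A^q_{Tm0}(-Q^2)=\frac{(4\pi\alpha_s)^2}{Q^4}\,C_m^q,\qquad
C_m^{q_1}=\frac{2}{27}\,\cK_m(T,\varphi),\qquad
C_m^{q_3}=-\frac{\eta_B}{54}\,\cK_m(\tilde\varphi,\tilde\varphi)}
\label{result}
\end{equation}
where $\eta_B=1$ for $p$, $\Sigma^+$ and $\Xi^0$, and $\eta_\Lambda=-2$. The superscript denotes the full contribution of that flavor. In $\Lambda$ the $d$ and $u$ contributions are equal. The $u$ quark is $q_1$ in the proton but $q_3$ in $\Xi^0$, so the opposite signs found in Ref.~\cite{KD} hold at large $Q^2$ whenever $\cK_2>0$.

This is the case asymptotically. For $\pas$ one has $(I,J,R,Z)=(20,30,30,0)$, so that $\cK_1=900$ and $\cK_2=2700$. Since the DAs evolve toward multiples of $\pas$, for $Q^2\to\infty$
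\begin{equation}
C_2^{q_1}\to200\,f^Bf_T^B,\qquad C_2^{q_3}\to-50\,(f^B)^2\quad(B\ne\Lambda),\qquad C_2^{s/\Lambda}\to150\,(f^\Lambda)^2,
\end{equation}
while $C_2^{u/\Lambda}/C_2^{s/\Lambda}\to0$. Together with Eq.~\eqref{F1}, this gives at $\mu=Q$
\begin{equation}
A_{T20}^{u/p}:A_{T10}^{u/p}:F_1^n\to6:2:1,\qquad
\frac{A_{T20}^{d/p}}{A_{T20}^{u/p}}\to-\frac14,\qquad
\frac{A_{T20}^{u/\Xi^0}}{A_{T20}^{u/p}}\to-\frac14\Big(\frac{f^\Xi}{f^N}\Big)^2.
\label{ratios}
\end{equation}
The constants $f^B$ and $f_T^B$ scale as $\alpha_s(\mu)^{2/(3\beta_0)}$ \cite{LB,BDKM}, with $\beta_0=11-2n_f/3$. The operators for $m=1$ and $m=2$ scale as $\alpha_s(\mu)^{4/(3\beta_0)}$ and $\alpha_s(\mu)^{4/\beta_0}$ \cite{AM}. At a fixed renormalization scale the asymptotic laws are therefore
\begin{equation}
A_{T10}\propto\frac{\alpha_s^2(Q)}{Q^4},\qquad A_{T20}\propto\frac{[\alpha_s(Q)]^{2-8/(3\beta_0)}}{Q^4}.
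\end{equation}

The approach to $\pas$ is only logarithmic, so we also prove $\cK_2>0$ for two classes of non-asymptotic DAs.

\emph{(i) DAs of arbitrary shape for which $\phi/\pas$ is positive and varies by at most a factor $7/2$.} After rescaling, $\phi=\pas(1+\rho)$ with $0\le\rho\le5/2$. We need three elementary integrals, in which $(\cdot)_+$ is the positive part:
\begin{equation}
120\int[dx]\,x_1\Big(\Big(\frac1{\bar x_2}-3\Big)_+,\ \frac{(x_3-x_2)_+}{\bar x_1^2},\ \frac{\theta(x_2-x_1)}{\bar x_2}\Big)=\Big(\frac{10}{9},\ 15,\ 60\ln2-30\Big).
\end{equation}
They give $3I-J\ge30-25/9>27$, $|Z|\le75/2$ and $R\ge105-150\ln2>0$, respectively. Also $J\ge30$. For any two such DAs, Eq.~\eqref{forms} yields $\cK_2>2\cdot30\cdot27-(75/2)^2>0$.

\emph{(ii) DAs truncated at first order in the conformal expansion, with positive normalization and all mean momentum fractions $\langle x_i\rangle\ge9/35\approx0.257$.} Normalized to one, such a DA is
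\begin{equation}
\phi=3\pas\,(w_1x_1+w_2x_2+w_3x_3),\qquad w_i=7\langle x_i\rangle-2,\qquad w_1+w_2+w_3=1,
\end{equation}
and Eq.~\eqref{four} gives
\begin{equation}
I=15(1+w_1),\quad J=10(3+w_1-w_3),\quad R=10(8w_1+w_3),\quad Z=10(w_3-w_2).
\label{lin}
\end{equation}
The class is the triangle $w_i\ge-1/5$. Its vertex $v_i$ has $w_i=7/5$ and the other two entries equal to $-1/5$. On the vertices,
\begin{equation}
\cK_2(v_i,v_j)=\begin{pmatrix}17804&156&1660\\156&428&1036\\1660&1036&364\end{pmatrix}.
\end{equation}
All entries are positive, so by bilinearity $\cK_2>0$ for any two points of the triangle.

Class (ii) is preserved by one-loop evolution to higher scales. Put $\delta_i=w_i-1/3$ and $r=[\alpha_s(\mu)/\alpha_s(\mu_0)]^{1/\beta_0}\le1$. Then $\delta_1-\delta_2$ scales as $r^{20/9}$ and $\delta_3$ as $r^{8/3}$ \cite{BDKM}, so that
\begin{equation}
\delta_{1,2}\to r^{20/9}\,\delta_{1,2}+\tfrac12\big(r^{20/9}-r^{8/3}\big)\,\delta_3.
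\end{equation}
The two coefficients are non-negative. Their sum increases with $r$ and equals one at $r=1$. Hence the conditions $\delta_i\ge-8/15$ continue to hold.

Both classes are invariant under $x_1\leftrightarrow x_2$. If $\varphi$ and $T$ belong to the same class, Eq.~\eqref{result} therefore gives $C_2^{q_1}>0>C_2^{q_3}$ for $p$, $\Sigma^+$ and $\Xi^0$. The lattice moments of Ref.~\cite{RQCD} at $2$ GeV all exceed $9/35$, the smallest being $0.275^{+0.006}_{-0.005}$. With these first-order DAs, the hard contribution satisfies
\begin{equation}
A_{T20}^{u/p}>0>A_{T20}^{u/\Xi^0}\qquad\text{for all }Q\ge2\ \text{GeV}.
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{lcccc|cccc}
\hline
$B$&$f^B$&$w_i$ of $\varphi$&$f_T^B$&$w_i$ of $T$&$C_2^{q_1}$&$C_2^{q_3}$&$C_1^{q_1}$&$C_1^{q_3}$\\
\hline
$p$&3.29&$0.802,\ 0.032,\ 0.166$&3.29&$0.417,\ 0.417,\ 0.166$&3.9&$-0.20$&1.9&0.005\\
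$\Sigma^+$&5.32&$0.545,\ 0.297,\ 0.158$&5.15&$0.297,\ 0.297,\ 0.406$&6.7&$-1.2$&2.6&$-0.33$\\
$\Xi^0$&6.15&$0.744,\ {-0.078},\ 0.334$&6.34&$0.480,\ 0.480,\ 0.040$&14.7&$-0.56$&7.1&0.006\\
$\Lambda$&4.75&$0.176,\ 0.729,\ 0.096$&--&--&0.75&8.2&0.37&4.4\\
\hline
\end{tabular}
\caption{Coefficients of Eq.~\eqref{result} in $10^{-3}$ GeV$^4$, from Eqs.~\eqref{forms} and \eqref{lin} with the central values of Table~IV of Ref.~\cite{RQCD} at $2$ GeV. The constants $f^B$ and $f^B_T$ are in $10^{-3}$ GeV$^2$. For $\Lambda$, $T=21\pi_{10}\,\pas\,(x_1-x_2)/\sqrt6$ with $\pi_{10}=0.237\times10^{-3}$ GeV$^2$. Higher shape parameters are set to zero, and the error from this truncation is not estimated.}
\label{tab}
\end{table}

Table~\ref{tab} lists the coefficients obtained by substituting the lattice values. The ratio $C_2^{u/\Xi^0}/C_2^{u/p}$ is $-0.14$ for the DAs at $2$ GeV, and by Eq.~\eqref{ratios} it tends to $-0.87$. The diquark model gives $-0.24$ at $t=0$ \cite{KD}. The sign of the model ratio is thus recovered, but the strong suppression of the $u$ quark in $\Xi^0$ is not an asymptotic property of QCD. The tensor form factor behaves differently. For $d$ in $p$ and $u$ in $\Xi^0$ the coefficient $C_1$ nearly vanishes at $2$ GeV, and it has the sign opposite to its asymptotic one. The sign of the GFF is protected by the last two terms of $\cK_2$.

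For the second form factor of Ref.~\cite{KD}, the selection rule below Eq.~\eqref{hel} shows that $Q\bar B_{T20}/M$ has no term of order $Q^{-4}$. The same is true of $Q^2\tilde A_{T20}/M^2$ and $Q\tilde B_{T21}/M$, which are built from the second moments of $\tilde H_T$ and $\tilde E_T$. Their first nonvanishing terms involve subleading-twist contributions, as for the Pauli form factor \cite{BJY}, and we have not calculated them. As with the Dirac form factor, soft-spectator and Feynman contributions lie outside the lowest-order hard term and may dominate at moderate $Q^2$ \cite{Soft}. Table~\ref{tab} should therefore be read as the initial condition for evolution to large $Q^2$, and not as the full form factors at $Q=2$ GeV.

\end{document}
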